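\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\sy}{sys}
\DeclareMathOperator{\sr}{SR}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\cat}{CAT}

\title{Large systoles in every stratum of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the supremal systolic ratio in every connected component of every stratum $\cH(k_1,\ldots,k_n)$ of translation surfaces of genus $g$. It is of order $\log^2(g)/\sum_i k_i\log^2(k_i+1)$, both for the systole and for the homological systole. We also show that every large genus contains a translation surface with systolic ratio at least $0.0787\cdot\log^2(g)/g$.\\
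\\
Keywords: translation surfaces, systoles, strata, branched covers.\\
Mathematics Subject Classification (2020): 30F10, 32G15 and 53C22.
\end{abstract}

\section{Introduction}

A \textit{translation surface} $S$ is a closed connected surface glued from Euclidean polygons by translations. Its metric is flat outside finitely many cone points, and a cone point of \textit{order} $k\geq 1$ has angle $2\pi(k+1)$. In genus $g\geq 2$ the orders form a partition $K=(k_1,\ldots,k_n)$ of $2g-2$. The surfaces with given $K$ make up the \textit{stratum} $\cH(K)$ (see \cite{zo}). In this article we ask how long the shortest closed geodesic can be when $K$ is prescribed.

Let $\sy(S)$ be the length of a shortest non-contractible loop on $S$, and $\sy_h(S)$ that of a shortest loop which is non-trivial in $H_1(S,\Z)$. The \textit{systolic ratio} and the \textit{homological systolic ratio} are
\[
\sr(S)=\frac{\sy(S)^2}{\area(S)}\ \leq\ \sr_h(S)=\frac{\sy_h(S)^2}{\area(S)}.
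\]
For a set $\cC$ of surfaces we write $\sr(\cC)$ and $\sr_h(\cC)$ for their suprema over $\cC$. The supremum of $\sr$ over all translation surfaces of genus $g$ is denoted by $\sr^{tr}(g)$.

By Gromov \cite{gr}, $\sr^{tr}(g)$ is at most of order $\log^2(g)/g$. Katz and Sabourau \cite{ks} give the bound $(\frac1\pi+o(1))\log^2(g)/g$. Columbus, Herrlich, Muetzel and Weitze-Schmith\"usen \cite{chmw} conjectured that this order is attained. Buser, Makover and Muetzel \cite{bmm} reached $\log(g)/(g\log\log(g))$ for infinitely many $g$. Recently Dozier \cite{do} proved the conjecture:

\begin{thm}[\cite{do}]
There is a constant $c>0$ such that $\sr^{tr}(g)\geq c\,\log^2(g)/g$ for all $g$.
\end{thm}

The constant is not specified there. Dozier points out that the number of cone points of his surfaces grows linearly with $g$, and that the statement fails for surfaces with one cone point. Indeed, Judge and Parlier \cite{jp} show that $\sr(\cH(2g-2))=\frac{4}{\sqrt3(4g-2)}$. For a general stratum the bounds known to us, apart from Gromov's, are
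\[
\frac{2}{\sqrt3\,(2g-2+n)}\leq \sr(\cH(K))\leq\frac{4}{\pi(\max_i k_i+1)},
\]
which follow from \cite{bg} and \cite{chmw}, respectively. Our main result gives the correct order in all cases. Set
\[
w(K)=\sum_{i=1}^n k_i\log^2(k_i+1).
\]

\begin{thm}[Systolic ratio of a stratum]\label{thm:main}
There are absolute constants $c,C>0$ such that for every $g\geq2$, every partition $K$ of $2g-2$ and every connected component $\cC$ of $\cH(K)$,
\[
c\cdot\frac{\log^2(g)}{w(K)}\leq\sr(\cC)\leq\sr_h(\cC)\leq C\cdot\frac{\log^2(g)}{w(K)}.
\]
\end{thm}

The lower bound is proved in Section 2 and the upper bound in Section 3. The stratum $\cH(1,\ldots,1)$ gives back Dozier's theorem. More generally, a family of strata attains the order $\log^2(g)/g$ if and only if $w(K)=O(g)$. This allows, for instance, a cone point of order about $g/\log^2(g)$. It requires linearly many cone points:

\begin{cor}[Prescribed number of cone points]
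Let $1\leq n\leq 2g-2$ and $m=(2g-2)/n$. Up to absolute constants, the supremal systolic ratio among translation surfaces of genus $g$ with $n$ cone points is
\[
\frac{\log^2(g)}{g\cdot\log^2(m+1)}.
\]
\end{cor}

Indeed, $w(K)\geq(2g-2)\log^2(m+1)$ by convexity, and a partition with all $k_i\leq m+1$ has $w(K)\leq 4(2g-2)\log^2(m+1)$.

We make no attempt to optimize the constants in Theorem \ref{thm:main}. For $\sr^{tr}(g)$ itself we obtain in Section 4 an explicit constant which is within a factor $4.1$ of the upper bound $1/\pi$.

\begin{thm}[Explicit constant]\label{thm:const_intro}
Let $a=\operatorname{arccosh}(3+2\sqrt3)$. Then
\[
\liminf_{g\to\infty}\ \frac{g\cdot\sr^{tr}(g)}{\log^2(g)}\ \geq\ \frac{8}{9\sqrt3\,a^2}=0.07871\ldots
\]
\end{thm}

We do not determine the exact asymptotic constant, nor do we show that the limit exists.

Several ideas come from earlier work. Gluing along long slits is used in \cite{bmm} and \cite{do}. Our choice of slits in Section 2 follows the principle of Erd\H{o}s and Sachs \cite{es} that one should only join places which are far apart. In Section 3 we look for a short cycle in a homologically independent graph, as is done in \cite{bps} and \cite{bdmm}, and we count non-backtracking walks in the spirit of \cite{ahl}. Carrying congruence covers over to flat surfaces, as in Section 4, is the method of \cite{do}.

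\section{Surfaces with large systoles in a given stratum}

We first build a branched cover of the plane which carries the cone points of small order. They are inserted one at a time, and a cone point of order $k$ is kept at distance about $\log(k+1)$ from the others. We then close this cover up and attach a second surface, which carries the cone points of large order and selects the component. The result is the lower bound of Theorem \ref{thm:main}:

\begin{thm}[Surfaces with large systoles]\label{thm:low}
If $g$ is sufficiently large, then every connected component of every stratum $\cH(K)$ of genus $g$ contains a surface $S$ with
\[
\sr(S)\geq 10^{-6}\cdot\frac{\log^2(g)}{w(K)}.
\]
\end{thm}

The remaining genera contain only finitely many components, and these are covered by decreasing $c$.

\subsection{Slits and cylinders}

Let $Y$ be either a finite disjoint union of translation surfaces, or a possibly disconnected branched cover of $\R^2$ of finite degree with finitely many branch points. Then $Y$ is complete and locally $\cat(0)$. Hence closed geodesics are non-contractible, and two different geodesic arcs with the same endpoints form a non-contractible loop. Moreover, $\sy(Y)\geq L$ if and only if $Y$ has no closed geodesic shorter than $L$. For a cover of the plane this holds because a non-contractible loop shorter than $L$ comes within distance $L$ of a cone point, so that the usual compactness argument applies.

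A \textit{slit} is an embedded straight segment or ray which contains no cone point. Let $\sigma_0,\ldots,\sigma_k$ be disjoint slits with the same direction and the same length $\lambda\leq\infty$. To \textit{reglue} $Y$ along them means to cut them open and to glue the left side of $\sigma_i$ to the right side of $\sigma_{i+1}$, with indices modulo $k+1$. The initial points merge into a cone point of order $k$. If $\lambda<\infty$, then so do the terminal points.

\begin{lem}\label{lem:slit}
Assume that $\sy(Y)\geq L$, that $\lambda\geq L/2$ and that $\dist(\sigma_i,\sigma_j)\geq L$ for $i\neq j$. Assume also that some $1$-Lipschitz function $f:Y\to\R$ agrees on each slit with the arc length from its initial point. Then the reglued surface $Y'$ satisfies $\sy(Y')\geq L$.
\end{lem}

\begin{proof}
The function $f$ is also well defined and $1$-Lipschitz on $Y'$. Let $G\subset Y'$ be the union of the slits and let $\gamma$ be a closed geodesic of $Y'$. If $\gamma$ avoids $G$, then it is a closed geodesic of $Y$. If $\gamma\subset G$, then $\ell(\gamma)\geq2\lambda$.

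Otherwise, a component of $\gamma\setminus G$ gives a geodesic arc $\alpha$ in $Y$ from some $\sigma_i$ to some $\sigma_j$. If $i\neq j$, then $\ell(\alpha)\geq L$. If $i=j$, let $\beta\subset\sigma_i$ be the segment, possibly a point, between the endpoints of $\alpha$. The loop formed by $\alpha$ and $\beta$ is non-contractible in $Y$. Since $\ell(\beta)$ is the difference of the values of $f$ at the endpoints of $\alpha$, the rest of $\gamma$ has length at least $\ell(\beta)$. Thus $\ell(\gamma)\geq\ell(\alpha)+\ell(\beta)\geq L$.
\end{proof}

\begin{lem}\label{lem:cyl}
Let $\lambda,h>0$ and $m=\sum_i(k_i+1)$. Every component of $\cH(K)$ contains a surface which consists of one horizontal cylinder of height $h$ and circumference $m\lambda$, and whose systole is at least $\min(\lambda,h)$.
\end{lem}

\begin{proof}
Every component contains a surface consisting of one horizontal cylinder \cite{zo2}. Each of its $m$ horizontal saddle connections appears once on the top and once on the bottom of the cylinder. We may therefore deform their lengths to $\lambda$ and the height to $h$. A closed geodesic is then either horizontal, and has length at least $\lambda$, or it crosses the cylinder.
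\end{proof}

\subsection{Construction of a cover of the plane}

The next lemma shows that balls grow at a uniform exponential rate if each cone point has room proportional to the logarithm of its angle.

\begin{lem}\label{lem:growth}
Let $P\subset\R^2$ be finite, and let numbers $s(x)\geq1$, $x\in P$, satisfy $|x-x'|\geq\frac12(s(x)+s(x'))$ for $x\neq x'$. Let $Y$ be branched only over $P$, with all local degrees over $x$ at most $\min(4^{s(x)},m_0)$. Then for any regular point $y\in Y$ and any $u\in\R^2$, at most
\[
1+2\,|P|\,m_0\,e^{8R}
\]
regular points over $u$ lie within distance $R$ of $y$.
\end{lem}

\begin{proof}
Fix a cone point over $x$. For each $x'\in P\setminus\{x\}$, at most $4^{s(x)}\leq e^{3|x-x'|}$ saddle connections lead from it to a point over $x'$, and they have length $|x-x'|$. Since $P$ is $1$-separated, the sum of $e^{-8\ell(\delta)}$ over all saddle connections $\delta$ leaving this cone point is at most
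\[
\sum_{x'\neq x}e^{-5|x-x'|}\leq\sum_{j\geq1}(2j+3)^2e^{-5j}<\frac12 .
\]
The corresponding sum over all chains of saddle connections leaving it, including the empty chain, is thus at most $2$. So at most $2e^{8R}$ of these chains have length at most $R$.

At most one geodesic from $y$ to a point over $u$ avoids the cone points. Every other one consists of a segment to a cone point (at most $|P|$ choices), a chain, and a last segment (at most $m_0$ choices).
\end{proof}

For the rest of this section $g$ is large, and we set
\[
w=w(K),\qquad L=\frac{\log(g)}{32},\qquad N=\left\lceil\frac{40\,w}{\log^2(g)}\right\rceil .
\]
As $w\geq(2g-2)\log^2(2)$, we have $N\geq g/\log^2(g)$. Let $D$ be the power of $2$ with $\log(g)\leq D<2\log(g)$.

\begin{lem}\label{lem:plane}
Let $K'$ be a sublist of $K$ with all entries at most $g^{1/4}$. There is a branched cover $Y$ of $\R^2$ of degree $N$, branched only over points of $(0,D)^2$, whose cone points have the orders $K'$ and which satisfies $\sy(Y)\geq L$.
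\end{lem}

\begin{proof}
\textbf{Step 1: Placing the branch points.} The \textit{size} of an entry $k$ is the number $s\in\{1,2,4,\ldots\}$ with $s\leq\log_2(k+1)<2s$. Then $k+1\leq4^s$ and $s\leq\frac12\log(g)$. The \textit{load} of a group of entries is the sum of their values $k+1$. Since $k+1\leq N/4$, we can divide the entries of each size into groups of load at most $N/2$, so that all but at most one of these groups have load at least $N/4$.

To each group of entries of size $s$ we assign a square of side $s$. The total area of these squares is at most
\[
\frac43\Big(\frac{\log(g)}{2}\Big)^2+\frac4N\sum_{k\in K'}(k+1)\log_2^2(k+1)\leq\frac{\log^2(g)}{3}+\frac{8w}{N\log^2(2)}\leq\log^2(g).
\]
All sides are powers of $2$. Placing the squares in order of decreasing size, we can therefore pack them into $[0,D]^2$ as dyadic squares. Let $P$ be the set of their centers and $s(x)$ the side of the square centered at $x$. Then $|P|\leq\log^2(g)$. Lemma \ref{lem:growth} applies, with $m_0=g^{1/4}+1$, to any cover whose cone points over each $x\in P$ have orders from the group of $x$.

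\medskip
\textbf{Step 2: Inserting the cone points.} We start with $N$ disjoint planes and insert the entries of $K'$ one by one. Let $Y$ be the current cover, with $\sy(Y)\geq L$, and let the next entry $k$ belong to the group of $x$. Choose a ray $A$ from $x$ which misses $P\setminus\{x\}$. At least $N/2$ points over $x$ are regular. The lifts of $A$ starting at these points are disjoint slits, which we call \textit{candidates}.

Suppose that a geodesic shorter than $L$ joins two different candidates. It contains a cone point, since otherwise it would project to a segment of $A$ and stay in one candidate. Hence its endpoints project to within distance $\sqrt2D+L\leq3\log(g)$ of $x$. Mark the points on this part of $A$ whose distance from $x$ is an integer. There are at most $4\log(g)$ of them, and our two candidates contain lifts of marked points at distance at most $L+2$ from each other. By Lemma \ref{lem:growth}, the number of other candidates at distance less than $L$ from a given one is at most
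\[
16\log^2(g)\cdot\Big(1+2\log^2(g)\,(g^{1/4}+1)\,e^{8(L+2)}\Big)=O\big(g^{1/2}\log^4(g)\big).
\]
Now $(k+1)\cdot g^{1/2}\log^4(g)=o(N)$. So we can successively choose $k+1$ candidates at mutual distance at least $L$. Regluing along them gives a cover of degree $N$ with one new cone point, which has order $k$ and lies over $x$. The linear coordinate along $A$, pulled back to $Y$, serves as the function $f$ in Lemma \ref{lem:slit}. Hence the systole is still at least $L$.
\end{proof}

\subsection{Closing up and length estimates}

\begin{proof}[Proof of Theorem \ref{thm:low}]
If $n\leq2$, then $w\geq(g-1)\log^2(g)$. Lemma \ref{lem:cyl} with $\lambda=h=1$ gives a surface with $\sr(S)\geq\frac1{2g}$ in every component, and we are done. So let $n\geq3$.

We split $K$ into sublists $K'$ and $K''$. Into $K''$ we put all entries greater than $g^{1/4}$, together with at most seven further entries which make the sum of $K''$ even and at least $6$. Then
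\begin{equation}\label{eq:m}
m:=\sum_{k\in K''}(k+1)\leq2\Big(\frac{16\,w}{\log^2(g)}+7g^{1/4}\Big)\leq N .
\end{equation}

\textbf{Step 1: The surface $X_1$.} Let $Y$ be the cover given by Lemma \ref{lem:plane} for $K'$. Let $T$ be the torus obtained from the square $Q=[-L,D+L]^2$, whose side is $M=D+2L\leq3\log(g)$. The fundamental group of $T\setminus(0,D)^2$ is free on a horizontal loop and a vertical loop, and the boundary represents their commutator.

The monodromy $\tau$ of $Y$ along this boundary is an even permutation, because the sum of $K'$ is even. Every even permutation of $N$ letters is a product of two $N$-cycles \cite{be}. As all $N$-cycles are conjugate, we can write $\tau=\tau_1\tau_2\tau_1^{-1}\tau_2^{-1}$ with an $N$-cycle $\tau_1$. We assign $\tau_1$ to the horizontal loop and $\tau_2$ to the vertical loop. This extends the part of $Y$ over $[0,D]^2$ to a connected branched cover $X_1$ of $T$, which agrees with $Y$ over the interior of $Q$.

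The cone points of $X_1$ have the orders $K'$, and $\area(X_1)=NM^2$. A closed geodesic without cone points projects to a closed geodesic of $T$ and has length at least $M$. A closed geodesic through a cone point which is shorter than $L$ would stay over the interior of $Q$, contradicting $\sy(Y)\geq L$. Hence $\sy(X_1)\geq L$.

The horizontal cylinder of height $2L$ in $T$ which avoids $[0,D]^2$ lifts to a single cylinder of height $2L$ and circumference $NM$, since $\tau_1$ is an $N$-cycle.

\medskip
\textbf{Step 2: The surface $S$.} In any component of $\cH(K'')$, Lemma \ref{lem:cyl} gives a surface $X_2$ consisting of one cylinder of height $2L$ and circumference $NM$. By \eqref{eq:m} we have $NM/m\geq M\geq L$, so $\sy(X_2)\geq L$.

We cut the cylinders in $X_1$ and $X_2$ along their middle curves and glue the four boundary curves crosswise. The middle curves have non-zero period and therefore do not separate. So we obtain a connected surface $S\in\cH(K)$. A closed geodesic of $S$ which avoids the two seams is a closed geodesic of $X_1$ or $X_2$. One which meets a seam either runs along it or crosses a cylinder of height $2L$. Thus
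\[
\sy(S)\geq L,\qquad\area(S)\leq2NM^2\leq738\,w,\qquad\sr(S)\geq\frac{\log^2(g)}{32^2\cdot738\,w}.
\]
This is the required bound.

\medskip
\textbf{Step 3: The component.} We use the classification of Kontsevich and Zorich \cite{kz} in genus at least $4$. A stratum with $n\geq3$ is connected unless all orders are even. In that case it has two components, distinguished by the parity
\[
\varphi=\sum_i(\ind(a_i)+1)(\ind(b_i)+1)\bmod 2 .
\]
Here $(a_i,b_i)_i$ is a canonical homology basis of smooth simple closed curves avoiding the cone points, and $\ind$ is the winding number of the tangent vector. Moreover, both parities occur in every stratum of genus at least $4$ with even orders. This applies to $\cH(K'')$ when all $k_i$ are even.

Choose such bases $(a_i,b_i)_i$ on $X_1$ and $(a'_i,b'_i)_i$ on $X_2$, with different pairs disjoint. Let $a_1,a_1'$ be the middle curves, and let $b_1,b_1'$ cross them once, vertically upwards, at points which correspond under the gluing. On $S$ the curves $b_1,b_1'$ join to a single curve $b$ with $\ind(b)=\ind(b_1)+\ind(b_1')$. One seam and $b$, together with the pairs with $i\geq2$, form a canonical basis of $S$. The middle curves and the seams have index $0$, so
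\[
\varphi(S)=\varphi(X_1)+\varphi(X_2)+1 \bmod 2.
\]
A suitable choice of $X_2$ therefore places $S$ in either component.
\end{proof}

\section{Short loops in a given stratum}

We now show that the surfaces of Section 2 are optimal up to a constant factor, even for the homological systole. The following theorem implies the upper bound of Theorem \ref{thm:main}.

\begin{thm}[Short homologically non-trivial loops]\label{thm:up}
Every surface $S\in\cH(K)$ of genus $g\geq2$ satisfies
\[
\sr_h(S)\leq2^{11}\cdot324^2\cdot\frac{\log^2(2g)}{w(K)}.
\]
\end{thm}

\begin{proof}
Let $Z$ be the set of cone points and $k_p$ the order of $p\in Z$. We set $r_p=\rho\log(k_p+1)$, where $\rho>0$ is chosen so that
\[
W:=\sum_{p\in Z}(k_p+1)\,r_p^2=2^{11}\area(S).
\]
As $\rho^2w(K)\leq W$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sy_h(S)\leq324\,\rho\log(2g).
\end{equation}
We may assume that $\sy_h(S)>3\rho\log(2g)$. After a rotation there are no horizontal or vertical saddle connections. Then no horizontal leaf is closed, and every infinite vertical half-leaf is dense (see \cite{mt}).

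The proof has three parts. In the first an area argument produces many short paths between cone points. In the second we show that most of them are homologically independent. In the third we find a short cycle made of these paths.

\medskip
\emph{Part 1.}\ From each $p\in Z$ there issue $k_p+1$ upward vertical rays, which we call \textit{prongs}. We write $q(e)$ for the initial point of the prong $e$ and give $e$ the \textit{weight} $r_{q(e)}^2$. The total weight of all prongs is $W$. Define
\begin{equation}\label{eq:R}
R_e=\max_{p\in Z}\Big(r_p-\tfrac16\dist(p,q(e))\Big).
\end{equation}
Then $r_{q(e)}\leq R_e\leq\rho\log(2g)$ and $|R_e-R_f|\leq\frac16\dist(q(e),q(f))$. Consequently,
\begin{equation}\label{eq:comp}
\dist(q(e),q(f))\leq2R_e+2R_f\quad\text{implies}\quad\tfrac12R_f\leq R_e\leq2R_f .
\end{equation}

Let $B_e$ be the set of points reached by following $e$ for a time $t$ and then moving horizontally to the right for a time $s$, where $0<s,t<R_e$. We omit the finitely many $t$ for which the horizontal path runs into a cone point. Two different pairs $(s,t)$ cannot give the same point. Otherwise there would be a loop shorter than $3R_e$ with non-zero period, and such a loop is homologically non-trivial. Hence $\area(B_e)=R_e^2$.

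We now choose horizontal segments one after the other, and with each we \textit{remove} some prongs. Suppose that the remaining prongs have weight at least $W/8=2^8\area(S)$. Then the function
\[
\sum_{e\text{ remaining}}\frac{r_{q(e)}^2}{R_e^2}\cdot\mathbf 1_{B_e}
\]
is at least $2^8$ on a set of positive area. Choose $x$ in this set so that its horizontal leaf meets no cone point and no earlier segment. Remove all remaining prongs $e$ with $x\in B_e$, and let $f$ be one of them with $R_f$ maximal. The new segment $I$ is the closed horizontal segment of length $R_f$ with right endpoint $x$. We write $f_I=f$.

Each prong $e$ just removed meets $I$ within time $R_e$, and $R_e\geq\frac12R_f$ by \eqref{eq:comp}. The weight removed in this step is therefore at least $2^6\,\ell(I)^2$. When the procedure stops, the set $E$ of removed prongs has weight greater than $\frac78W$, and the segments are pairwise disjoint with
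\begin{equation}\label{eq:segments}
\sum_I\ell(I)^2\leq2^{-6}\,W .
\end{equation}

For $e\in E$ let $\alpha_e$ be the initial arc of $e$ up to its first point on any of the segments, and let $I(e)$ be the segment reached. Then $\ell(\alpha_e)\leq R_e$. For $I=I(e)$ the distance from $q(e)$ to $q(f_I)$ is at most $R_e+2\ell(I)$, and $\ell(I)=R_{f_I}$. So \eqref{eq:comp} gives
\begin{equation}\label{eq:scale}
r_{q(e)}\leq R_e\leq2\,\ell(I(e)).
\end{equation}

Next we attach a cone point to each segment $I$. Among $f_I$ and the prongs $e\in E$ with $I(e)=I$, let $h$ be one with $R_h$ maximal. Let $p_I$ attain the maximum in the definition \eqref{eq:R} of $R_h$. Then $r_{p_I}\geq R_h$ and $\dist(p_I,q(h))\leq6r_{p_I}$. Going down along $h$ and on to $p_I$, we obtain a path $\eta_I$ from $I$ to $p_I$ of length at most $7r_{p_I}$.

For $e\in E$ and $I=I(e)$, let $\gamma_e$ be the path from $q(e)$ to $p_I$ which consists of $\alpha_e$, a piece of $I$, and $\eta_I$. By the choice of $h$,
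\begin{equation}\label{eq:edge}
r_{q(e)}\leq r_{p_I}\quad\text{and}\quad\ell(\gamma_e)\leq9\,r_{p_I}.
\end{equation}

\medskip
\emph{Part 2.}\ In this part homology has coefficients in $\F_2$.

\begin{lem}\label{lem:rank}
Let $E'\subset E$, and let $m$ be the number of different segments $I(e)$ with $e\in E'$. Then the classes $[\gamma_e]$, $e\in E'$, span a subspace of $H_1(S,Z)$ of dimension at least $|E'|-2m$.
\end{lem}

\begin{proof}
We may assume that $E'\neq\emptyset$. Let $J$ be the union of the $m$ segments and let $G=Z\cup J\cup\bigcup_{e\in E'}\alpha_e$. This is an embedded graph. The arcs $\alpha_e$ reach $J$ from below and end there. So the upper side of each segment borders only one component of $S\setminus G$.

From a generic point of any component, move vertically downwards. By density we reach $J$, and we do so from above and without having met $G$ before. Hence $S\setminus G$ has at most $m$ components, and $\dim H_2(S,G)\leq m$. In the exact sequence
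\[
H_2(S,G)\longrightarrow H_1(G,Z\cup J)\longrightarrow H_1(S,Z\cup J)
\]
the arcs $\alpha_e$ form a basis of the middle term. So they span a subspace of $H_1(S,Z\cup J)$ of dimension at least $|E'|-m$. There we have $[\gamma_e]=[\alpha_e]+[\eta_{I(e)}]$, and only $m$ paths $\eta_I$ occur. Thus the $[\gamma_e]$ span a subspace of dimension at least $|E'|-2m$ in $H_1(S,Z\cup J)$, and hence also in $H_1(S,Z)$.
\end{proof}

We go through $E$ in order of decreasing weight. We keep $e$ if $[\gamma_e]\in H_1(S,Z)$ is independent of the classes kept so far, and reject it otherwise. For $t>0$ apply Lemma \ref{lem:rank} to $E'=\{e\in E\mid r_{q(e)}>t\}$. By \eqref{eq:scale}, at most $2\cdot\#\{I\mid2\ell(I)>t\}$ of these prongs are rejected. Integrating against $2t\,dt$ and using \eqref{eq:segments}, we see that the rejected weight is at most $8\sum_I\ell(I)^2\leq W/8$.

Let $\Gamma$ be the abstract graph with vertex set $Z$ which has, for each kept prong $e$, an edge from $q(e)$ to $p_{I(e)}$. This edge has the weight of $e$ and the length of $\gamma_e$. Loops and multiple edges are allowed. By construction and by \eqref{eq:edge}:
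\begin{enumerate}[(i)]
\item Each cycle of $\Gamma$ gives a closed curve on $S$ which is homologically non-trivial over $\F_2$, and hence over $\Z$.
\item An edge between $p$ and $q$ has weight at most $\min(r_p^2,r_q^2)$ and length at most $9\max(r_p,r_q)$.
\item The total weight of the edges is greater than $\frac34\sum_{p\in Z}(k_p+1)r_p^2$.
\end{enumerate}

\medskip
\emph{Part 3.}\ By (ii), the length of a cycle is at most $18$ times the sum of $r_p$ over its vertices. In view of (i), inequality \eqref{eq:goal} is a consequence of the next lemma.

\begin{lem}
The graph $\Gamma$ has a cycle whose vertices satisfy $\sum r_p\leq18\rho\log(2g)$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ has no loops. Let $V\subset Z$ be minimal such that the subgraph induced on $V$ has weight greater than $\frac34\sum_{p\in V}(k_p+1)r_p^2$. Such a set exists by (iii), and it is not empty. We work in this subgraph. By minimality, the edges which meet a non-empty set $U\subset V$ have total weight greater than $\frac34\sum_{p\in U}(k_p+1)r_p^2$.

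Taking $U=\{p\}$ and using (ii), we find that the degree of $p$ satisfies $d_p>\frac34(k_p+1)$. In particular $d_p\geq2$. There are two kinds of vertices.
\begin{itemize}
\item[--] If $d_p\geq3$, then $d_p-1\geq\sqrt{k_p+1}$, and so $r_p\leq2\rho\log(d_p-1)$.
\item[--] If $d_p=2$, then $k_p=1$, and $r_p$ has the smallest possible value $r=\rho\log(2)$. Two such vertices are never adjacent. Otherwise they would form a set $U$ which meets edges of total weight at most $3r^2=\frac34\cdot4r^2$.
\end{itemize}

Fix $p_0\in V$ and perform a random non-backtracking walk $p_0,p_1,\ldots$, choosing each edge uniformly among those allowed. We stop at the first $j$ for which $\prod_{i<j}(d_{p_i}-1)>n$. Such a $j$ exists, as no two consecutive factors equal $1$. Each stopped walk has probability less than $1/n$. So there are more than $n$ stopped walks, and two of them end at the same vertex. Their union contains a cycle.

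It remains to bound $\sum_{i\leq j}r_{p_i}$ for a stopped walk. The vertices of degree at least $3$ among $p_0,\ldots,p_{j-2}$ contribute at most $2\rho\log(n)$, by the stopping rule. Including $p_{j-1}$ and $p_j$, all vertices of degree at least $3$ contribute at most $4\rho\log(2g)$. Each vertex of degree $2$, except possibly $p_j$, is followed by one of degree at least $3$. Hence the whole sum is at most $9\rho\log(2g)$, and the lemma follows.
\end{proof}

This proves \eqref{eq:goal} and with it Theorem \ref{thm:up}.
\end{proof}

\section{An explicit constant}

Here we start from the tiling of the hyperbolic plane by equilateral triangles with angles $\pi/6$. Their side length $a$ satisfies
\[
\cosh(a)=\frac{\cos(\pi/6)}{1-\cos(\pi/6)}=3+2\sqrt3 .
\]
Replacing the triangles by Euclidean ones creates cone points of order one and distorts lengths in a controlled way. This leads to the following theorem, which implies Theorem \ref{thm:const_intro}.

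\begin{thm}[Principal stratum]\label{thm:const}
For every large $g$ there is a surface $S_g\in\cH(1,\ldots,1)$ of genus $g$ with
\[
\sr(S_g)\geq\left(\frac{8}{9\sqrt3\,a^2}-O\Big(\frac{\log\log(g)}{\log(g)}\Big)\right)\frac{\log^2(g)}{g}.
\]
\end{thm}

We need the congruence estimate of Buser and Sarnak \cite{bs} and of Katz, Schaps and Vishne \cite{ksv}. We recall their argument in the form required.

\begin{lem}\label{lem:arith}
Let $\Lambda$ be a torsion-free cocompact arithmetic Fuchsian group. There are a number $B>1$ and subgroups $\Lambda_j$, $j\geq1$, of index $O(B^j)$, whose non-trivial elements have translation length at least $\frac43\,j\log(B)-O(1)$.
\end{lem}

\begin{proof}
Up to conjugation, $\Lambda$ is commensurable with the image in $\mathrm{PSL}_2(\R)$ of the norm one group $\cO^1$ of an order $\cO$ in a quaternion algebra. This algebra is defined over a totally real field $F$ of some degree $d$ and splits at exactly one real place. Let $\cO^1_j=\cO^1\cap(1+3^j\cO)$. For $\gamma=1+3^jx\in\cO^1_j$, the equation $\nr(\gamma)=1$ gives
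\[
\tr(x)=-3^j\nr(x)\quad\text{and}\quad\tr(\gamma)-2=-9^j\nr(x).
\]
The map $\gamma\mapsto x\bmod3\cO$ embeds $\cO^1_j/\cO^1_{j+1}$ in the kernel of the trace $\cO/3\cO\to\cO_F/3\cO_F$. This trace is onto since $\tr(1)=2$, so its kernel has $B=3^{3d}$ elements. Thus $\cO^1_j$ has index $O(B^j)$.

If $\gamma$ is hyperbolic, then $\nr(x)$ is a non-zero algebraic integer. The other $d-1$ conjugates of $\tr(\gamma)$ lie in $[-2,2]$. Hence $|\tr(\gamma)-2|\geq9^{jd}/4^{d-1}$, and the translation length of $\gamma$ is at least $4jd\log(3)-O(1)$. We let $\Lambda_j$ be the intersection of $\Lambda$ with the image of $\cO^1_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
\textbf{Step 1: A sequence of genera.} The orientation-preserving symmetries of the tiling form the triangle group $\Delta$ of type $(2,3,12)$, which is arithmetic \cite{ta}. Replace each tile by a Euclidean equilateral triangle of side $1$, identifying the sides proportionally to arc length. This gives a simply connected flat surface, with cone angle $4\pi$ at every vertex, on which $\Delta$ acts by isometries.

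All cone angles are multiples of $2\pi$, so this surface develops onto the triangular tiling of $\R^2$. The rotational part of the holonomy is a homomorphism $\Delta\to\Z/6\Z$. Let $\Lambda$ be a torsion-free subgroup of finite index in its kernel, and take $\Lambda_j$ from Lemma \ref{lem:arith}. The quotient $X_j$ of the flat surface by $\Lambda_j$ is a translation surface in $\cH(1,\ldots,1)$. Its genus $g_j$ satisfies $g_j-1\leq C_1B^j$ for a constant $C_1$. It has $2g_j-2$ vertices and $8(g_j-1)$ triangles, so
\[
\area(X_j)=2\sqrt3\,(g_j-1).
\]

A closed geodesic of $X_j$ is made of straight segments, each joining two boundary points of a triangle. Replace each segment by the hyperbolic segment between the corresponding points. This does not change the homotopy class. By the $\cat(0)$ comparison inequality for the hyperbolic triangles, it multiplies the length by at most $a$. Therefore
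\[
\sy(X_j)\geq\frac{4}{3a}\,j\log(B)-O(1).
\]

\textbf{Step 2: All genera.} Given $g$, let $j$ be maximal with $C_1B^j\leq g/\log^3(g)$. For a suitable constant $C_2$ we then have
\[
\sy(X_j)\geq L:=\frac4{3a}\log(g)-C_2\log\log(g).
\]
Write $g-1=q(g_j-1)+g''$ with $1\leq g''\leq g_j-1$. As in \cite{chmw}, we pass to a connected unbranched cyclic cover $X'$ of $X_j$ of degree $q$. It has genus $g-g''$, systole at least $L$ and area at most $2\sqrt3\,g$.

Let $X''$ be a translation surface of genus $g''$ whose cone points all have order one, with $\sy(X'')\geq L$ and $\area(X'')\leq4g''L^2$. For $g''=1$ we take a square torus, and otherwise we use Lemma \ref{lem:cyl} with $\lambda=h=L$. Note that $\area(X'')=O(g/\log(g))$.

On each of $X'$ and $X''$ choose a straight segment of length $L/2$ which avoids the cone points, both in the same direction. A geodesic arc of length at most half the systole is a shortest path. So the segments are slits, and Lemma \ref{lem:slit} applies to $X'\sqcup X''$. For $f$ we take, on each surface, the minimum of $L/2$ and the distance to the initial point of its slit.

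The reglued surface $S_g$ has genus $g$ and two additional cone points of order one. It satisfies
\[
\sy(S_g)\geq L\quad\text{and}\quad\area(S_g)\leq2\sqrt3\,g+O(g/\log(g)).
\]
Since $\big(\frac{4}{3a}\big)^2\cdot\frac{1}{2\sqrt3}=\frac{8}{9\sqrt3\,a^2}$, the theorem follows.
\end{proof}

\end{document}
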